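\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\nd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Lattice Points in Well-Rounded Sets]{The Lattice Point Problem for Well-Rounded Sets in Semisimple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P21, 11F72, 22E40}
\keywords{lattice point counting, well-rounded sets, matrix coefficients, Fuchsian groups.}

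\begin{abstract}
Let $\Gamma$ be a lattice in a semisimple Lie group $G$, and suppose that $L^2_0(\Gamma\backslash G)$ has integrability exponent $p$. We improve the error term of Gorodnik and Nevo for the number of points of $\Gamma$ in an arbitrary H\"older well-rounded set. The power saving increases for every $p$, and it doubles for $p\ge 4$. For every lattice in $\PSL_2(\BR)$, we determine the exact exponent of the error term for H\"older weights, as well as the exact scale at which well-roundedness forces an asymptotic formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected non-compact semisimple Lie group with finite center. Let $d$ be its dimension and $d_0$ the dimension of a maximal unipotent subgroup. Let $\Gamma$ be a lattice in $G$, and normalize the Haar measure $|\cdot|$ by $|\Gamma\backslash G|=1$. For a bounded function $f$ of compact support and a bounded Borel set $B$, define
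\[
E(f)=\sum_{\gamma\in\Gamma}f(\gamma)-\int_G f(g)\nd g,\qquad E(B)=\#(\Gamma\cap B)-|B|.
\]
Let $U_\delta$ be the open ball of radius $\delta$ about the identity in a left-invariant Riemannian metric, and let $\partial_\delta B$ be the set of $g$ such that $U_\delta gU_\delta$ meets both $B$ and its complement. For $0<\alpha\le1\le c$, we call $B$ \emph{$(\alpha,c)$-well-rounded} if
\begin{equation}\label{1eq: well-rounded}
|\partial_\delta B|\le c\,\delta^{\alpha}|B|,\qquad 0<\delta\le 1/c .
\end{equation}
This quantifies the condition of Duke--Rudnick--Sarnak \cite{DRS} and Eskin--McMullen \cite{EM}, and it holds for all H\"older well-rounded families in the sense of \cite{GN2}. Examples with $\alpha=1$ are the balls of an arbitrary matrix norm \cite[Chapter 7]{GN1} and sectors in symmetric spaces \cite{GN2}.

Let $\pi$ be the right regular representation on $L^2(\Gamma\backslash G)$, and let $L^2_0$ be the orthogonal complement of the constants. We assume that, for some $2\le p<\infty$, the function $\langle\pi(g)v,v\rangle$ lies in $L^{p+\ve}(G)$ for all $\ve>0$ and all $v$ in a dense subspace of $L^2_0$. Such a $p$ exists, for instance, whenever $G$ is simple.

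For an $(\alpha,c)$-well-rounded set of volume $V$, the theorem of Gorodnik and Nevo \cite[\S 1.2]{GN2} gives
\begin{equation}\label{1eq: GN}
E(B)\ll V^{1-\eta_0+\ve},\qquad \eta_0=\frac{\alpha}{p(d+\alpha)} .
\end{equation}
(They round $p/2$ up to an even integer if $p>2$, but this is unnecessary by Lemma \ref{lem: transfer}.) Better bounds are known for sets that are bi-invariant under a maximal compact subgroup. These include Selberg's bound $V^{2/3}$ for hyperbolic circles, once the small eigenvalues are accounted for \cite[Theorem 12.1]{Iwa}, and the results in \cite{GNY,BL,CDK} for Euclidean norm balls in higher rank. Their proofs rest on spherical functions. For general sets and general lattices we know of no improvement on \eqref{1eq: GN}.

The problem is thus to find the error term that well-roundedness really implies. Our first theorem shows that \eqref{1eq: GN} is never the truth.

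\begin{thm}\label{thm: general}
Let $B$ be an $(\alpha,c)$-well-rounded set of volume $V\ge1$. Then
\begin{equation}\label{1eq: main}
E(B)\ll V^{1-\eta+\ve},\qquad
\eta=\begin{cases}
\dfrac{2\alpha}{p(d+\alpha)}, & p\ge4,\\[10pt]
\dfrac{2\alpha}{p(d+\alpha)+(4-p)d_0}, & 2\le p<4 .
\end{cases}
\end{equation}
\end{thm}

We have $\eta=2\eta_0$ for $p\ge4$, and $\eta>4\eta_0/3$ in all cases, because $d_0<d/2$. If $G=\SL_n(\BR)$ with $n\ge3$, then $p=2(n-1)$ is admissible for every lattice \cite{Oh}, and a norm ball of radius $T$ has volume $\asymp T^{n^2-n}$. Hence the saving $1/(2n)$ given by \eqref{1eq: GN} becomes $1/n$.

\begin{cor}\label{cor: SLn}
Let $n\ge3$. For any lattice $\Gamma$ in $\SL_n(\BR)$ and any norm on the space of $n\times n$ matrices, we have
\[
\#\{\gamma\in\Gamma:\|\gamma\|\le T\}=\big|\{g:\|g\|\le T\}\big|+O\big(T^{n^2-n-1/n+\ve}\big).
\]
\end{cor}

For $G=\PSL_2(\BR)$ our results are sharper. Let $\lambda_1$ be the bottom of the non-zero spectrum of the Laplacian on $\Gamma\backslash\mathbb{H}^2$, and define $1/2\le s<1$ by
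\[
s(1-s)=\min\{\lambda_1,1/4\}.
\]
Maucourant \cite{Mau} proved that the rescaled matrices $\gamma/T$ have a limiting distribution, with a rate for H\"older test functions in higher rank. Hemo \cite{Hem} obtained a rate for Fuchsian groups of the second kind. The next theorem gives the exact rate for every Fuchsian lattice. Let $\mathcal{F}_\alpha$ be the class of even real functions $F$ on the $2\times2$ real matrices that vanish for $\|x\|\ge1$ and satisfy $|F(x)-F(y)|\le\|x-y\|^\alpha$, where $\|\cdot\|$ is now the Euclidean norm. Put $F_T(g)=F(g/T)$.

\begin{thm}\label{thm: Holder}
Let $\Gamma$ be a lattice in $\PSL_2(\BR)$ and $0<\alpha\le1$. For large $T$ we have
\[
T^{2s}+T^{2-2\alpha/3}\ll\sup_{F\in\mathcal{F}_\alpha}|E(F_T)|\ll\big(T^{2s}+T^{2-2\alpha/3}\big)T^{\ve}.
\]
\end{thm}

For sets, \eqref{1eq: GN} gives at best $V^{7/8}$, the exponent that Boca \cite{Boc} obtained from the Weil bound for sectors in the congruence case. Let $G_Y$ be the set of $g\in\PSL_2(\BR)$ of operator norm at most $\sqrt{Y}$, so that $|G_Y|\asymp Y$.

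\begin{thm}\label{thm: Fuchsian}
Let $\Gamma$ be a lattice in $\PSL_2(\BR)$.

{\rm(1)} If $B$ is $(1,c)$-well-rounded of volume $V\ge1$, then $E(B)\ll(V^{s}+V^{3/4})V^{\ve}$.

{\rm(2)} Let $\vartheta>0$ be fixed, $Y$ be large, and $\delta=Y^{-\vartheta}$. If $\vartheta<1/3$, then there is $\kappa>0$ such that
\[
E(B)\ll|\partial_\delta B|+Y^{1-\kappa}
\]
for every Borel set $B\subset G_Y$. If $\vartheta>1/3$, then there is no such $\kappa$.
\end{thm}

In particular, the error term for the ball of radius $T$ in any norm is $O(T^{3/2+\ve})$ whenever $\lambda_1\ge3/16$. No arithmetic structure is required.

Theorems \ref{thm: Holder} and \ref{thm: Fuchsian} (2) are best possible. We do not determine the optimal exponents in Theorems \ref{thm: general} and \ref{thm: Fuchsian} (1), but there is the following limit.

\begin{thm}\label{thm: lower}
For any $G$ and $\Gamma$, there exist $c$ and $(1,c)$-well-rounded sets $B$ of arbitrarily large volume $V$ such that $|E(B)|\gg V^{1-1/d}$.
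\end{thm}

So for a Fuchsian lattice with $\lambda_1\ge3/16$, the optimal exponent for $\alpha=1$ lies between $2/3$ and $3/4$. The sets in Theorem \ref{thm: lower} are built from $\Gamma$, and the theorem says nothing about any particular norm.

\subsection*{Setup}

Fix a Cartan involution, with maximal compact subgroup $K$. We use the associated inner product on the Lie algebra $\mathfrak{g}$ to define $U_\delta$; another choice would only alter $c$. Let $x_1,\dots,x_d$ be the singular values of $\Ad(g)$, and put
\begin{equation}\label{1eq: Delta, J}
\varDelta(g)=\prod_{x_i>1}x_i,\qquad J_\delta(g)=\prod_{x_i>1}\min\{x_i,1/\delta\},\qquad G_Y=\{g:\varDelta(g)\le Y\}.
\end{equation}
For $\PSL_2(\BR)$ this agrees with the earlier definition of $G_Y$.

Let $\delta_0$ be a small constant (see \S \ref{sec: volumes}) and $0<\delta\le\delta_0$. By a \emph{$\delta$-bump} we mean a smooth function $\psi\ge0$ of integral $1$, supported in $U_{2\delta}$, such that $D\psi\ll_D\delta^{-d-\deg D}$ for every left-invariant differential operator $D$. We attach to it
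\begin{equation}\label{1eq: Phi}
\phi(\Gamma h)=\sum_{\gamma\in\Gamma}\psi(\gamma h),\qquad
\varPhi(g)=\langle\pi(g)\phi,\phi\rangle-1=\langle\pi(g)(\phi-1),\phi\rangle .
\end{equation}
By unfolding,
\begin{equation}\label{1eq: unfolding}
\int_G f(g)(\varPhi(g)+1)\nd g=\sum_{\gamma\in\Gamma}\iint f(h^{-1}\gamma h')\psi(h)\psi(h')\nd h\nd h' .
\end{equation}
Thus $\varPhi(g)$ is the relative error in a smoothed count of lattice points in the cell $U_{2\delta}gU_{2\delta}$.

\subsection*{Strategy for the Proofs}

Bounding $\int_B\varPhi$ by an operator norm costs a factor $\|\phi\|^2\asymp\delta^{-d}$, and this leads to \eqref{1eq: GN}. We estimate $\varPhi$ in mean square instead, and find that for $p\ge4$ only one of the two factors $\|\phi\|$ has to be paid.

\begin{prop}\label{prop: general}
Let $Y\ge2$ and $\varrho=d_0\max\{4/p-1,0\}$. Then
\[
\int_{G_Y}|\varPhi(g)|^2\nd g\ll\delta^{-d-\varrho}\,Y^{1-2/p+\ve}.
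\]
\end{prop}

\begin{prop}\label{prop: Fuchsian}
Let $G=\PSL_2(\BR)$ and $Y\ge2$. Then
\[
\int_{G_Y}|\varPhi(g)|^2\nd g\ll\delta^{-3}Y^{\ve}+\delta^{4s-4}Y^{2s-1}.
\]
\end{prop}

Both proofs start by removing the second $\phi$ in \eqref{1eq: Phi} with an inequality of large sieve type. What remains is a matrix coefficient of vectors that are smooth only at scale $\delta$, and its decay is weakened by a factor $J_\delta(g)^{2/p}$. On the other hand, conjugation by $g$ stretches $U_\delta$, which allows us to average $\phi$ along the expanded directions and gain $J_\delta(g)^{-1/2}$. The gain absorbs the loss exactly when $p\ge4$. For $\PSL_2(\BR)$ we avoid the loss in the tempered spectrum by means of the Plancherel formula and a local Weyl law.

The upper bounds in the theorems follow from the two propositions by a dyadic smoothing, in which the scale $\delta$ sees only $\partial_\delta B$.

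\subsection*{Notation}

The symbols $\ll$, $O$, and $\asymp$ have their usual meaning. Implied constants may depend on $G$, $\Gamma$, $p$, $\alpha$, $c$, $\vartheta$, $\delta_0$, $\ve$, the norm in Corollary \ref{cor: SLn}, and the constants in the definition of a $\delta$-bump. The small number $\ve>0$ need not be the same at each appearance, and $A$ is an arbitrarily large fixed integer. We write $[g]$ for the Dirac mass at $g$, $F^*(g)=\overline{F(g^{-1})}$, and $\langle n\rangle=1+|n|$.

\section{Preliminaries}

\subsection{Volumes}\label{sec: volumes}

We refer to \cite{Kna} for the standard facts used here. If $g\in K\exp(H)K$, then the $x_i$ are the eigenvalues of $\exp(\ad H)$. So the multiset $\{x_i\}$ is stable under inversion, it is the same for $g$ and $g^{-1}$, and
\begin{equation}\label{2eq: J}
1\le J_\delta(g)\le\delta^{-d_0}.
\end{equation}
Since $\varDelta(g)$ is the operator norm of $\Ad(g)$ on the exterior algebra of $\mathfrak{g}$, it is submultiplicative, and
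\begin{equation}\label{2eq: Lipschitz}
\varDelta(ugu')=\varDelta(g)\exp(O(\delta)),\qquad u,u'\in U_\delta .
\end{equation}
Let $\varXi$ be the Harish-Chandra function and $\ell$ the real rank of $G$. Harish-Chandra's bound and the Haar measure in Cartan coordinates give
\begin{equation}\label{2eq: Xi, volume}
\varXi(g)\ll\varDelta(g)^{-1/2+\ve},\qquad \frac{\mathrm{d}|G_Y|}{\mathrm{d}Y}\asymp(\log Y)^{\ell-1}\quad(Y\ge2).
\end{equation}

Note that $U_r=U_r^{-1}$ and $U_rU_{r'}\subset U_{r+r'}$. Fix $r_0>0$ so small that $U_{r_0}$ injects into $\Gamma\backslash G$, lies in $G_{\sqrt2}$, and is well inside the charts given by exponential coordinates of the first and second kind. We take $\delta_0\le\min\{r_0/(4d),1/(3c)\}$.

\begin{lem}\label{lem: volumes}
Let $g\in G$ and $0<r,r'\le r_0$. Put $\nu(r,r')=|U_r\cap g^{-1}U_{r'}g|$. Then
\begin{equation}\label{2eq: nu}
\nu(r,r')\asymp\prod_{i=1}^d\min\{r,r'/x_i\}.
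\end{equation}
Consequently, for $\delta\le\delta_0$,
\begin{equation}\label{2eq: nu, 2}
\nu(\delta,\delta)\asymp\frac{\delta^d}{\varDelta(g)},\qquad
\nu(\delta,\delta_0)\asymp\nu(\delta_0,\delta)\asymp\frac{\delta^dJ_\delta(g)}{\varDelta(g)},
\end{equation}
\begin{equation}\label{2eq: cell}
|U_\delta gU_\delta|\asymp\delta^d\varDelta(g).
\end{equation}
\end{lem}

\begin{proof}
We have $\exp\{|X|<r\}\subset U_r\subset\exp\{|X|<2r\}$. Suppose that $X$ and $X'$ are small and $g\exp(X)g^{-1}=\exp(X')$. Then $\ad(\Ad(g)X)$ and $\ad X'$ have small eigenvalues and the same exponential. They are therefore equal, and so $X'=\Ad(g)X$. Thus \eqref{2eq: nu} reduces to the volume of $\{|X|<r,\ |\Ad(g)X|<r'\}$, which is read off from the singular value decomposition. Pairing $x_i$ with $1/x_i$ gives \eqref{2eq: nu, 2}.

The function $1_{U_r}*[g]*1_{U_r}$ has integral $|U_r|^2$, and its value at $h$ is $|U_r\cap hU_rg^{-1}|$. For $r=\delta$ it is at most $\nu(2\delta,2\delta)$ and vanishes outside $U_\delta gU_\delta$. For $r=2\delta$ it is at least $\nu(\delta,\delta)$ on $U_\delta gU_\delta$. This proves \eqref{2eq: cell}.
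\end{proof}

\subsection{Spectral Transfer}

Let $\lambda$ be the left regular representation on $L^2(G)$, and let $\pi_0$ be the restriction of $\pi$ to $L^2_0$. The following is a form of Nevo's transfer principle \cite{Nev}; for general $p$ compare \cite{SW}. The argument goes back to \cite{CHH}.

\begin{lem}\label{lem: transfer}
If $F$ is bounded and of compact support, then
\[
\|\pi_0(F)\|\le\|F\|_1^{1-2/p}\|\lambda(F)\|^{2/p}.
\]
\end{lem}

\begin{proof}
Assume that $\|F\|_1=1$. Let $P=F^**F$ and $q>p$. For $v$ in the given dense subspace and $l\ge1$, two applications of H\"older's inequality show that
\[
\langle\pi_0(P)^lv,v\rangle\ll_{v,q}\|P^{*l}\|_{q/(q-1)}\le\|P^{*l}\|_2^{2/q}\le\big(\|\lambda(F)\|^{2l-2}\|P\|_2\big)^{2/q}.
\]
Letting $l\to\infty$, we see that the spectral measure of $v$ for the positive operator $\pi_0(P)$ is supported in $[0,\|\lambda(F)\|^{4/q}]$. Hence $\|\pi_0(F)\|\le\|\lambda(F)\|^{2/q}$, and we let $q\to p$.
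\end{proof}

\subsection{Sobolev Norms and a Large Sieve Inequality}

Let $X_1,\dots,X_d$ be an orthonormal basis of $\mathfrak{g}$. For a smooth vector $v$ and any vector $w$ in $L^2(\Gamma\backslash G)$, define
\[
S_m(v)=\sum_{\deg D\le m}\delta^{\deg D}\|Dv\|,\qquad S_m^*(w)=\sup_{S_m(v)\le1}|\langle w,v\rangle|,
\]
where $D$ runs over the words in the $X_i$. The projection to $L^2_0$ does not increase $S_m$, and $S_m(\pi(u)v)\ll_m S_m(v)$ for $u\in U_{r_0}$.

\begin{lem}\label{lem: factorization}
Any smooth vector $v$ may be written as $v=\sum_I\pi(a_I)v_I$, where $I$ runs over the subsets of $\{1,\dots,d\}$, the function $a_I$ is supported in $U_{2d\delta}$ and is $O(\delta^{-d})$, and $S_m(v_I)\le S_{m+d}(v)$. If $v\in L^2_0$, then $v_I\in L^2_0$.
\end{lem}

\begin{proof}
By partial integration,
\[
v=\frac1\delta\int_0^\delta\pi(\exp tX)\big(v-(1-t/\delta)\,\delta Xv\big)\nd t .
\]
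Apply this with $X=X_1$, then with $X=X_2$ to the vectors $v$ and $\delta X_1v$, and so on. It remains to note that $(t_i)\mapsto\exp(t_1X_1)\cdots\exp(t_dX_d)$ is a diffeomorphism near the origin.
\end{proof}

\begin{lem}\label{lem: large sieve}
For $w\in L^2(\Gamma\backslash G)$ and $m\ge0$, we have
\[
\int_{G_Y}|\langle\pi(g)w,\phi\rangle|^2\nd g\ll_m\int_{G_{2Y}}S_m^*(\pi(g)w)^2\nd g .
\]
\end{lem}

\begin{proof}
Let $F\in L^2(U_{\delta_0})$ and $v=\int F(u)\pi(u^{-1})\phi\nd u$. Then $v$ is the periodization of $\psi*F$, which is supported in $U_{r_0}$. Since $\Ad(u)$ is bounded,
\[
D(\psi*F)\ll\delta^{-d-\deg D}\,1_{U_{2\delta}}*|F| ,
\]
so $S_m(v)\ll\|F\|_2$ by Young's inequality. By duality, for any vector $w'$,
\[
\int_{U_{\delta_0}}|\langle\pi(u)w',\phi\rangle|^2\nd u\ll S_m^*(w')^2 .
\]
Take $w'=\pi(g)w$, integrate over $g\in G_{2Y}$, and use $uG_{2Y}\supset G_Y$.
\end{proof}

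\section{Analysis of the Matrix Coefficients}

The next lemma refines the majorization by $K$-invariant vectors in \cite{CHH}. We average only over those small elements that remain small after conjugation by $g$, which costs nothing.

\begin{lem}\label{lem: decay}
For smooth vectors $v\in L^2(\Gamma\backslash G)$ and $w\in L^2_0$, we have
\[
\langle\pi(g)v,w\rangle\ll\big(J_\delta(g)\varXi(g)\big)^{2/p}S_d(v)S_d(w).
\]
\end{lem}

\begin{proof}
We may assume that $v\in L^2_0$. Let $r=2d\delta$ and $\beta=1_{U_r}/|U_r|$. By Lemma \ref{lem: factorization}, we need to bound $\|\pi_0(F)\|$ for $F=a_{I'}^**[g]*a_I$. Here $|F|\ll\beta*[g]*\beta$, so by Lemma \ref{lem: transfer} it suffices to prove
\begin{equation}\label{3eq: regular}
\langle\lambda(g)\lambda(\beta)f_1,\lambda(\beta)f_2\rangle\ll J_\delta(g)\varXi(g)\|f_1\|_2\|f_2\|_2
\end{equation}
for non-negative $f_1,f_2\in L^2(G)$.

Let $Q_1=U_{\delta_0}\cap g^{-1}U_{\delta_0}g$, $Q_2=gQ_1g^{-1}$, and $\beta_i=1_{Q_i}/|Q_i|$. For every $y$, the left-hand side of \eqref{3eq: regular} equals
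\[
\big\langle\lambda(g)\lambda(y)\lambda(\beta)f_1,\ \lambda(gyg^{-1})\lambda(\beta)f_2\big\rangle .
\]
Average over $y\in Q_1$ and apply the Cauchy inequality in $y$ at each point of $G$. Since $(\lambda(\beta)f_i)^2\le\lambda(\beta)(f_i^2)$, we obtain the upper bound
\begin{equation}\label{3eq: sharp}
\langle\lambda(g)f_1^\sharp,f_2^\sharp\rangle,\qquad f_i^\sharp=\big(\lambda(\beta_i*\beta)(f_i^2)\big)^{1/2}.
\end{equation}
If $y,y_0\in Q_1\cap hU_r$, then $y_0^{-1}y\in U_{2r}\cap g^{-1}U_{2\delta_0}g$. Hence, by Lemma \ref{lem: volumes},
\[
\beta_1*\beta(h)=\frac{|Q_1\cap hU_r|}{|Q_1||U_r|}\le\frac{\nu(2r,2\delta_0)}{\nu(\delta_0,\delta_0)|U_r|}\ll J_\delta(g).
\]
The same holds for $\beta_2*\beta$, on replacing $g$ by $g^{-1}$. Both functions are supported in $G_2$, so
\[
f_i^\sharp\ll J_\delta(g)^{1/2}\widetilde f_i,\qquad \widetilde f_i=\big(\lambda(1_{G_2})(f_i^2)\big)^{1/2}.
\]
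The vector $\widetilde f_i$ is $K$-invariant and has norm $|G_2|^{1/2}\|f_i\|_2$. For $K$-invariant vectors in $L^2(G)$ we have $\langle\lambda(g)\widetilde f_1,\widetilde f_2\rangle\le\varXi(g)\|\widetilde f_1\|_2\|\widetilde f_2\|_2$ by \cite[Theorem 2]{CHH}. Thus \eqref{3eq: regular} follows from \eqref{3eq: sharp}.
\end{proof}

\section{Proof of Proposition \ref{prop: general}}

We claim that
\begin{equation}\label{4eq: claim}
S_{2d}^*\big(\pi(g)(\phi-1)\big)\ll\delta^{-d/2}J_\delta(g)^{2/p-1/2}\,\varXi(g)^{2/p}.
\end{equation}
It is enough to test against vectors in $L^2_0$. By Lemma \ref{lem: factorization}, we therefore need to bound
\[
\mathcal{I}=\int a(u)\langle\pi(ug)\phi,w\rangle\nd u,
\]
where $a=a_I^*$ is supported in $U_{2d\delta}$ and is $O(\delta^{-d})$, while $w\in L^2_0$ has $S_d(w)\le1$.

Let $W=U_{\delta_0}\cap g^{-1}U_\delta g$. Make the change $u\to ugyg^{-1}$ and average over $y\in W$. This gives the identity
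\begin{equation}\label{4eq: I}
\mathcal{I}=\int\langle\pi(g)\phi_u,\pi(u^{-1})w\rangle\nd u,\qquad
\phi_u=\frac1{|W|}\int_Wa(ugyg^{-1})\pi(y)\phi\nd y ,
\end{equation}
in which $\phi_u=0$ unless $u\in U_{(2d+1)\delta}$. The function $\delta^{\deg D}D\phi_u$ is the periodization of a function supported in $U_{r_0}$ and bounded by $O(\delta^{-d}b(h))$, where
\[
b(h)=\frac{\delta^{-d}}{|W|}\int_W1_{U_{2\delta}}(hy)\nd y .
\]
Clearly $\|b\|_1\ll1$. If $y,y_0\in W\cap h^{-1}U_{2\delta}$, then $y_0^{-1}y\in U_{4\delta}\cap g^{-1}U_{2\delta}g$, so Lemma \ref{lem: volumes} gives
\[
\|b\|_\infty\le\delta^{-d}\,\frac{\nu(4\delta,2\delta)}{\nu(\delta_0,\delta)}\ll\frac{\delta^{-d}}{J_\delta(g)} .
\]
It follows that
\[
S_d(\phi_u)\ll\delta^{-d}\|b\|_2\ll\delta^{-d}\cdot\delta^{-d/2}J_\delta(g)^{-1/2}.
\]
Now apply Lemma \ref{lem: decay} to the integrand in \eqref{4eq: I}. As $u$ is confined to a set of measure $O(\delta^d)$, we obtain \eqref{4eq: claim}.

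Finally, by Lemma \ref{lem: large sieve} with $w=\phi-1$, together with \eqref{4eq: claim}, \eqref{2eq: J}, and \eqref{2eq: Xi, volume},
\[
\int_{G_Y}|\varPhi(g)|^2\nd g\ll\delta^{-d}\int_{G_{2Y}}J_\delta(g)^{4/p-1}\varXi(g)^{4/p}\nd g\ll\delta^{-d-\varrho}\,Y^{1-2/p+\ve}.
\]

\section{Analysis of the Representations of \texorpdfstring{$\PSL_2(\BR)$}{PSL(2,R)}}\label{sec: PSL2}

In \S\S \ref{sec: PSL2}--\ref{sec: proof Fuchsian}, let $G=\PSL_2(\BR)$ and $N=1/\delta$. We let $G$ act on the unit disc, with $K$ the group of rotations. A vector has \emph{weight} $n\in\BZ$ if the rotation by $\theta$ multiplies it by $e^{in\theta}$. Let $Z\in\mathfrak{g}$ be the generator of $K$ that acts on such vectors by $in$. Normalize the Casimir operator $\varOmega$ to be the hyperbolic Laplacian in weight $0$.

Let $j(g,\theta)$ be the derivative of the map $\theta\mapsto g^{-1}\theta$ on the boundary circle, so that $|\log j(g,\theta)|\le\log\varDelta(g)$, and define
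\[
\sigma^{\zeta}(g)v(\theta)=j(g,\theta)^{\zeta}\,v(g^{-1}\theta).
\]
The non-trivial irreducible unitary representations of $G$, with their Casimir eigenvalues $\omega$, are as follows \cite{Kna}:
\begin{enumerate}
\item[(i)] the principal series $\sigma^{1/2+it}$ on $L^2$ of the circle, with $t\ge0$ and $\omega=-1/4-t^2$;
\item[(ii)] the discrete series, with $\omega=l(l-1)$ for an integer $l\ge1$ and formal degree proportional to $2l-1$;
\item[(iii)] the complementary series $\sigma^{1-s'}$, with $1/2<s'<1$ and $\omega=s'(s'-1)$, in which
\begin{equation}\label{5eq: norm}
\|e^{in\theta}\|^2=\frac{\Gamma(|n|+s')}{\Gamma(|n|+1-s')}\asymp\langle n\rangle^{2s'-1}.
\end{equation}
\end{enumerate}
Each of them has an orthonormal basis of vectors $e_n$ of distinct weights $n$. Write $\sigma_{mn}(g)=\langle\sigma(g)e_n,e_m\rangle$.

\begin{lem}\label{lem: tempered}
If $\sigma$ is of type {\rm(i)} or {\rm(ii)}, then, uniformly in $\sigma$, $m$, $n$, and $Y\ge2$,
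\[
\int_{G_Y}|\sigma_{mn}(g)|^2\nd g\ll\frac{Y^\ve}{\sqrt{1+|\omega|}} .
\]
\end{lem}

\begin{proof}
For type (ii) this is Schur orthogonality. For type (i) with $t\le1$, it follows from $|\sigma_{mn}|\le\varXi$ and \eqref{2eq: Xi, volume}.

For $t>1$ we use the familiar fact that a band-limited function is reproduced by its local averages. Fix a Schwartz function $h$ with $\int h(\tau)e^{i\tau y}\nd\tau=1$ for $|y|\le2$, and hence $\int\tau h(\tau)e^{i\tau y}\nd\tau=0$ for $|y|\le1$. Put
\[
h_t(\tau)=\frac{\tau\log Y}{t}\,h((\tau-t)\log Y).
\]
Then $\int h_t(\tau)e^{i\tau y}\nd\tau=e^{ity}$ for $|y|\le\log Y$. Therefore, for $F\in L^2(G_Y)$,
\[
\sigma^{1/2+it}(F)=\int h_t(\tau)\sigma^{1/2+i\tau}(F)\nd\tau .
\]
The Plancherel formula implies that $\int\|\sigma^{1/2+i\tau}(F)\|^2\tau\tanh(\pi\tau)\nd\tau\ll\|F\|_2^2$. By the Cauchy inequality,
\[
\|\sigma^{1/2+it}(F)\|^2\ll\|F\|_2^2\int\frac{|h_t(\tau)|^2}{\tau\tanh(\pi\tau)}\nd\tau\ll\frac{\log Y}{t}\|F\|_2^2 .
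\]
It remains to choose $F=\overline{\sigma_{mn}}\,1_{G_Y}$, for which $\|F\|_2^2=\langle\sigma(F)e_n,e_m\rangle$.
\end{proof}

\begin{lem}\label{lem: complementary}
If $\sigma=\sigma^{1-s'}$ is of type {\rm(iii)}, then
\[
\sigma_{mn}(g)\ll_{s'}\varDelta(g)^{s'-1}\big(\langle m\rangle\langle n\rangle\big)^{1/2-s'}\Big(1+\frac{|mn|}{\varDelta(g)}\Big).
\]
\end{lem}

\begin{proof}
Write $\varDelta=\varDelta(g)$. After multiplying $g$ by rotations, we may assume that $\xi(\theta)=g^{-1}\theta$ is given by $\tan(\xi/2)=\varDelta\tan(\theta/2)$. For $0<|\theta|\le\pi$,
\[
j=\xi'=\frac{\varDelta}{\cos^2(\theta/2)+\varDelta^2\sin^2(\theta/2)}\ll\frac1{\varDelta\theta^2},\qquad \frac{j'}{j}\ll\frac1{|\theta|}.
\]
Consider
\[
I_{mn}=\int_{-\pi}^{\pi}j^{1-s'}e^{in\xi(\theta)}e^{-im\theta}\nd\theta .
\]
The range $|\theta|\le\pi/\langle m\rangle$ contributes $O(\varDelta^{s'-1}\langle m\rangle^{1-2s'})$, since $2s'-2>-1$. If $m\ne0$, then we integrate $e^{-im\theta}$ by parts in the remaining range, and its contribution is
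\[
\ll\frac{\varDelta^{s'-1}}{|m|}\bigg(|m|^{2-2s'}+\int_{\pi/\langle m\rangle}^{\pi}\Big(\theta^{2s'-3}+\frac{|n|}{\varDelta}\theta^{2s'-4}\Big)\nd\theta\bigg).
\]
Hence $I_{mn}\ll\varDelta^{s'-1}\langle m\rangle^{1-2s'}(1+|mn|/\varDelta)$. By \eqref{5eq: norm}, the passage to an orthonormal basis multiplies this by $O((\langle m\rangle/\langle n\rangle)^{s'-1/2})$.
\end{proof}

\section{Application of the Local Weyl Law}

Next we locate the spectral mass of $\phi$. Since $\|Z^A\phi\|_\infty\ll N^{3+A}$, partial integration along $K$ shows that any $v$ of weight $n$ satisfies
\begin{equation}\label{6eq: parts}
|\langle\phi,v\rangle|^2\ll_A\Big(1+\frac{|n|}{N}\Big)^{-A}\frac1{|U_{2\delta}|}\int_{U_{2\delta}}|v(x)|^2\nd x .
\end{equation}

\begin{lem}\label{lem: Weyl}
Let $\mu$ be the spectral measure of $\phi$ with respect to $\varOmega$. For $\varLambda\ge N$ we have $\mu([-\varLambda,\varLambda])\ll\varLambda N$.
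\end{lem}

\begin{proof}
Let $v$ be a unit vector of weight $n$ in the spectral subspace $|\varOmega|\le\varLambda$. It is smooth by elliptic regularity. We shall prove that
\begin{equation}\label{6eq: pointwise}
|v(x)|^2\ll M,\qquad M=\varLambda+|n|,\qquad x\in U_{r_0}.
\end{equation}
By \eqref{6eq: parts} and duality, this gives $\mu([-\varLambda,\varLambda])\ll\sum_n(\varLambda+|n|)(1+|n|/N)^{-A}\ll\varLambda N$.

Let $\chi_n$ be the character of $K$ of weight $n$, and put $F(g)=\int_Kv(xkg)\overline{\chi_n(k)}\nd k$, with $\int_K\nd k=1$. Then $F(1)=v(x)$ and $F(kgk')=\chi_n(kk')F(g)$. Let $f(r)$ be the value of $F$ at the hyperbolic translation by $r$ along a fixed diameter. This is a smooth even function of $r$. By the formula for $\varOmega$ in Cartan coordinates, the function that corresponds to $\varOmega F$ is
\[
f''(r)+\coth r\cdot f'(r)+\frac{n^2}{\cosh^2(r/2)}f(r).
\]
Regard $f$ as a radial function on the unit disc, with $|z|=\tanh(r/2)$. The last expression becomes $(1-|z|^2)(\mathcal{L}+n^2)f$, where
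\[
\mathcal{L}=(1-|z|^2)\frac{\partial^2}{\partial z\,\partial\bar z}
\]
is the Laplacian of the metric $4|\mathrm{d}z|^2/(1-|z|^2)$. The point is that this metric does not depend on $n$.

On a fixed ball $G_Y$, the $L^2$-norms of $F$ and $\varOmega F$ are $O(\|v\|)$ and $O(\|\varOmega v\|)$ respectively. Hence, in $L^2$ of the disc $|z|\le1/2$,
\[
\|f\|\ll1,\qquad\|(\mathcal{L}+n^2)f\|\ll\varLambda .
\]
By Green's formula with a cutoff, the squared $L^2$-norm of $\nabla f$ on $|z|\le1/3$ is $O(\|f\|^2+\|f\|\|\mathcal{L}f\|)=O(M^2)$. Let $f_1$ be the product of $f$ with a fixed smooth cutoff that is supported in $|z|\le1/3$ and equals $1$ at $0$. Then
\begin{equation}\label{6eq: f1}
\|f_1\|\ll1,\qquad\|(\mathcal{L}+n^2)f_1\|\ll M .
\end{equation}

Embed the disc $|z|\le1/2$, with the metric above, isometrically in a closed surface. Let $\varphi_i$ be an orthonormal basis of eigenfunctions on this surface, with $\mathcal{L}\varphi_i=-\tau_i^2\varphi_i$ and $\tau_i\ge0$. The local Weyl law \cite{Hor} gives
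\[
\sum_{\tau\le\tau_i\le\tau+1}|\varphi_i(0)|^2\ll1+\tau,\qquad\tau\ge0 .
\]
So the sum of $|\varphi_i(0)|^2$ over $|\tau_i^2-n^2|\le M'$ is $O(M')$ for every $M'\ge M$. By a dyadic subdivision,
\[
\sum_i\frac{|\varphi_i(0)|^2}{M^2+(\tau_i^2-n^2)^2}\ll\frac1M .
\]
Expanding $f_1$ in the $\varphi_i$, we deduce from the Cauchy inequality and \eqref{6eq: f1} that
\[
|v(x)|^2=|f_1(0)|^2\ll\frac1M\big(M^2\|f_1\|^2+\|(\mathcal{L}+n^2)f_1\|^2\big)\ll M ,
\]
which is \eqref{6eq: pointwise}.
\end{proof}

For a single representation we need a stronger bound. It comes from the relative trace argument of Bernstein and Reznikov \cite{BR}.

\begin{lem}\label{lem: BR}
Let $\mathcal{H}\subset L^2_0$ be a fixed irreducible subspace of type {\rm(iii)}, with basis $e_n$. For $M\ge1$ we have
\[
\sum_{M\le\langle n\rangle<2M}|\langle\phi,e_n\rangle|^2\ll_A M\Big(1+\frac MN\Big)^{-A}.
\]
\end{lem}

\begin{proof}
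For smooth $v\in\mathcal{H}$, put $\|v\|_M^2=\|v\|^2+M^{-2}\sum_i\|X_iv\|^2$. As $\sum_iX_i^2$ is a linear combination of $\varOmega$ and $Z^2$, the $e_n$ are orthogonal for this norm, and $\|e_n\|_M^2\asymp1+n^2/M^2$. Define
\[
C(x)=\sup_{v\ne0}\frac{|v(x)|^2}{\|v\|_M^2}=\sum_n\frac{|e_n(x)|^2}{\|e_n\|_M^2}.
\]
By the second expression, $\int_{\Gamma\backslash G}C\ll M$. For $u\in U_{\delta_0}$ we have $\|\pi(u)v\|_M\asymp\|v\|_M$ uniformly in $M$, so $C(x)\ll C(xu)$ by the first expression. Averaging over $u$, we get $C(x)\ll M$ for $x\in U_{2\delta_0}$. The lemma now follows from \eqref{6eq: parts}.
\end{proof}

\section{Proof of Proposition \ref{prop: Fuchsian}}\label{sec: proof Fuchsian}

The spectrum of $\Gamma\backslash\mathbb{H}^2$ in $(0,1/4)$ consists of finitely many eigenvalues $s_i(1-s_i)$, listed with multiplicity, with $1/2<s_i\le s$. Accordingly, $L^2_0$ is the orthogonal sum of finitely many subspaces $\mathcal{H}_i$ of type (iii) and a direct integral of representations of types (i) and (ii). Write $\phi-1=\sum_i\phi_i+\phi_{\natural}$ for the corresponding decomposition.

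Let $R$ be the operator that multiplies vectors of weight $m$ by $r_m=(1+|m|/N)^{-3}$. Since $\|R^{-1}v\|\ll S_3(v)$, we have $S_3^*(w)\ll\|Rw\|$. By Lemma \ref{lem: large sieve}, it suffices to estimate
\[
\mathcal{M}(w)=\int_{G_{2Y}}\|R\pi(g)w\|^2\nd g
\]
for $w=\phi_\natural$ and $w=\phi_i$. If $\sigma$ is irreducible and $\mathcal{D}\subset G$ is right $K$-invariant, then
\begin{equation}\label{7eq: orthogonality}
\int_{\mathcal{D}}\|R\sigma(g)v\|^2\nd g=\sum_{m,n}r_m^2|\langle v,e_n\rangle|^2\int_{\mathcal{D}}|\sigma_{mn}(g)|^2\nd g .
\end{equation}

\subsection{Treatment of the Tempered Spectrum}

Apply \eqref{7eq: orthogonality} and Lemma \ref{lem: tempered} in each fiber of the direct integral. As $\sum_mr_m^2\ll N$, we get
\[
\mathcal{M}(\phi_\natural)\ll NY^\ve\int\frac{\mathrm{d}\mu(\omega)}{\sqrt{1+|\omega|}} .
\]
By Lemma \ref{lem: Weyl}, the range $|\omega|\le N$ contributes $O(N^2)$ to the integral, and a dyadic range $|\omega|\asymp\varLambda$ with $N\le\varLambda\le N^2$ contributes $O(N\sqrt{\varLambda})$. The range $|\omega|>N^2$ contributes $O(N^2)$, because $\mu$ has total mass $\|\phi\|^2\ll N^3$. Hence
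\begin{equation}\label{7eq: tempered}
\mathcal{M}(\phi_\natural)\ll N^3Y^\ve .
\end{equation}

\subsection{Treatment of the Complementary Series}

By Lemma \ref{lem: BR} we have $\|\phi_i\|^2\ll N$. So the region $\varDelta(g)\le N^2$, which has measure $O(N^2)$, contributes $O(N^3)$ to $\mathcal{M}(\phi_i)$.

Suppose now that $2Y>N^2$. In the region $\varDelta(g)>N^2$ we have
\[
1+\frac{|mn|}{\varDelta(g)}\le\Big(1+\frac{|m|}N\Big)\Big(1+\frac{|n|}N\Big).
\]
Moreover, both of the sums
\[
\sum_mr_m^2\langle m\rangle^{1-2s_i}\Big(1+\frac{|m|}N\Big)^2,\qquad
\sum_n|\langle\phi,e_n\rangle|^2\langle n\rangle^{1-2s_i}\Big(1+\frac{|n|}N\Big)^2
\]
are $O(N^{2-2s_i})$, the second one by Lemma \ref{lem: BR}. By \eqref{7eq: orthogonality} and Lemma \ref{lem: complementary}, this region contributes
\[
\ll N^{4-4s_i}\int_{G_{2Y}}\varDelta(g)^{2s_i-2}\nd g\ll N^2\Big(\frac{Y}{N^2}\Big)^{2s_i-1}\ll N^2\Big(\frac{Y}{N^2}\Big)^{2s-1}.
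\]
Thus in all cases
\begin{equation}\label{7eq: complementary}
\mathcal{M}(\phi_i)\ll N^3+N^{4-4s}Y^{2s-1}.
\end{equation}
Proposition \ref{prop: Fuchsian} follows from \eqref{7eq: tempered} and \eqref{7eq: complementary}.

\section{Proof of the Upper Bounds}

\subsection{Dyadic Smoothing}

Let $\delta_j=2^{-j}\delta_0$. Choose $\delta_j$-bumps $\kappa_j=\kappa_j^*$ supported in $U_{\delta_j}$, by rescaling a fixed even function on $\mathfrak{g}$. Given $L\ge0$, put
\[
\psi_j=\kappa_L*\kappa_{L-1}*\cdots*\kappa_j,\qquad0\le j\le L .
\]
A left-invariant derivative falls on the last factor, so $\psi_j$ is a $\delta_j$-bump uniformly in $j$ and $L$. Let $\varPhi_j$ be the function attached to $\psi_j$ by \eqref{1eq: Phi}. For a real function $f$, let $\osc_rf(g)$ be the difference between its supremum and infimum on $U_rgU_r$. Note that $\osc_r1_B$ is the characteristic function of $\partial_rB$.

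\begin{lem}\label{lem: smoothing}
Let $f$ be a bounded real Borel function vanishing outside $G_Y$. Then
\[
|E(f)|\le\|\osc_{\delta_L}f\|_1+\|f\|_2\|\varPhi_0\|_{L^2(G_{2Y})}+\sum_{j=0}^L\|\osc_{3\delta_j}f\|_2\|\varPhi_j\|_{L^2(G_{2Y})} .
\]
\end{lem}

\begin{proof}
Let $f^+(g)$ be the supremum of $f$ on $U_{\delta_L}gU_{\delta_L}$. Since $\psi_L$ is supported in $U_{\delta_L}$, it follows from \eqref{1eq: unfolding} that $\sum_\gamma f(\gamma)\le\int f^+(\varPhi_L+1)$. Hence
\begin{equation}\label{8eq: one scale}
E(f)\le\|\osc_{\delta_L}f\|_1+\int f^+\varPhi_L .
\end{equation}
Again by \eqref{1eq: unfolding}, we have $\int f^+\varPhi_{j-1}=\int(\kappa_{j-1}*f^+*\kappa_{j-1})\varPhi_j$, and so
\[
\int f^+\varPhi_L=\int f^+\varPhi_0+\sum_{j=1}^L\int(f^+-\kappa_{j-1}*f^+*\kappa_{j-1})\varPhi_j .
\]
Here $|f^+|\le|f|+\osc_{3\delta_0}f$. The difference in the $j$-th integral is at most $\osc_{3\delta_j}f$ in absolute value, because $\delta_{j-1}+\delta_L\le3\delta_j$. These functions vanish outside $G_{2Y}$. The Cauchy inequality now gives the required upper bound for $E(f)$, and the same argument applies to $-f$.
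\end{proof}

\subsection{Proof of Theorem \ref{thm: general}}

If $g\in B$, then $U_{\delta_0}gU_{\delta_0}\subset B\cup\partial_{\delta_0}B$, so $\varDelta(g)\ll V$ by \eqref{1eq: well-rounded} and \eqref{2eq: cell}. Thus $B\subset G_Y$ with $Y\asymp V$. By Lemma \ref{lem: smoothing} and \eqref{1eq: well-rounded},
\begin{equation}\label{8eq: sets}
E(B)\ll\delta_L^\alpha V+\sum_{j=0}^L(\delta_j^\alpha V)^{1/2}\|\varPhi_j\|_{L^2(G_{2Y})} .
\end{equation}
On inserting Proposition \ref{prop: general}, we get
\[
E(B)\ll\delta_L^\alpha V+\delta_L^{(\alpha-d-\varrho)/2}V^{1-1/p+\ve}.
\]
Choose $L$ so that $\delta_L^{\,d+\alpha+\varrho}\asymp V^{-2/p}$. The saving is then $2\alpha/(p(d+\alpha+\varrho))$, which is the number $\eta$ in \eqref{1eq: main}.

\subsection{The Upper Bounds in Theorem \ref{thm: Fuchsian}}

For (1), insert Proposition \ref{prop: Fuchsian} into \eqref{8eq: sets} with $\alpha=1$:
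\[
E(B)\ll\delta_LV+V^\ve\sum_{j=0}^L\big(V^{1/2}\delta_j^{-1}+V^s\delta_j^{2s-3/2}\big).
\]
Choose $\delta_L\asymp V^{-1/4}$. There are $O(\log2V)$ values of $j$, and each of the two terms in the sum is largest at $j=0$ or $j=L$. Hence $E(B)\ll(V^{3/4}+V^s+V^{s/2+3/8})V^\ve$, and the third term is the geometric mean of the other two.

For (2), the proof of \eqref{8eq: one scale} applies to $f=\pm1_B$ with any $\delta$-bump supported in $U_\delta$. By the Cauchy inequality and Proposition \ref{prop: Fuchsian},
\[
|E(B)|\le|\partial_\delta B|+\int_{G_{2Y}}|\varPhi|\ll|\partial_\delta B|+Y^{1+\ve}(Y\delta^3)^{-1/2}+Y(Y\delta^2)^{s-1}.
\]
The last two terms are $O(Y^{1-\kappa})$ for some $\kappa>0$ if $\vartheta<1/3$.

\subsection{The Upper Bound in Theorem \ref{thm: Holder}}

Let $Y=T^2$. The function $F_T$ is bounded by $1$ and vanishes outside $G_Y$. For $r\le3\delta_0$, the function $\osc_rF_T$ vanishes outside $G_{2Y}$, and it is $O(r^\alpha)$ since $\|ugu'-g\|\ll r\|g\|$ for $u,u'\in U_r$. By Lemma \ref{lem: smoothing} and Proposition \ref{prop: Fuchsian},
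\[
E(F_T)\ll\delta_L^\alpha Y+Y^\ve\sum_{j=0}^L\delta_j^\alpha\big(Y^{1/2}\delta_j^{-3/2}+Y^s\delta_j^{2s-2}\big).
\]
Choose $\delta_L\asymp Y^{-1/3}$. The summand is $O(Y^s)$ for $j=0$ and $O(Y^{1-\alpha/3})$ for $j=L$. As before, we conclude that $E(F_T)\ll(Y^s+Y^{1-\alpha/3})Y^\ve$.

\section{Proof of the Lower Bounds}

The sets $\gamma U_{\delta_0}$ are disjoint, so $\#(\Gamma\cap G_Y)\ll|G_Y|$ for $Y\ge2$. Apart from the term $T^{2s}$ in Theorem \ref{thm: Holder}, all the lower bounds come from the pigeonhole principle.

\subsection{The Lower Bound in Theorem \ref{thm: Holder}}

Let $\delta=c_0T^{-2/3}$ for a small constant $c_0$. Let $\mathcal{Z}$ consist of the matrices $\pm\gamma/T$ with $\gamma\in\Gamma$, together with all $x$ with $\|x\|\ge1$. The function
\[
F(x)=\min\{\delta,\operatorname{dist}(x,\mathcal{Z})\}^\alpha
\]
lies in $\mathcal{F}_\alpha$, and $F_T$ vanishes on $\Gamma$. The shell $T/4\le\|g\|\le T/2$ has measure $\asymp T^2$. On it $F_T(g)=\delta^\alpha$, unless $g$ is within $\delta T$ of one of $O(T^2)$ matrices $\pm\gamma$ of norm $\asymp T$. The Haar measure is a constant multiple of $\mathrm{d}g_{11}\mathrm{d}g_{12}\mathrm{d}g_{21}/|g_{11}|$, and there is a similar formula with any other entry in the denominator. Using the largest entry of $\gamma$, we see that each $\gamma$ excludes a set of measure $O(\delta^3T^2)=O(c_0^3)$. For small $c_0$ at least half of the shell remains, so
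\[
|E(F_T)|\gg\delta^\alpha T^2\gg T^{2-2\alpha/3}.
\]

The term $T^{2s}$ matters only if $s>2/3$. Let $u_i$ be orthonormal eigenfunctions for the eigenvalues $s_i(1-s_i)$ in $(0,1/4)$, regarded as right $K$-invariant functions on $G$. Fix $h\in G$ such that $u_i(h)\ne0$ for some $i$ with $s_i=s$. By Selberg's theorem \cite[Theorem 12.1]{Iwa}, there are constants $c_i>0$ such that
\[
E\big(\{g:\|h^{-1}gh\|^2\le X\}\big)=\sum_ic_i|u_i(h)|^2X^{s_i}+O(X^{2/3}),\qquad X\ge2 .
\]
For small $c_0$, the function $F(x)=c_0\max\{0,c_0-\|h^{-1}xh\|^2\}$ lies in $\mathcal{F}_\alpha$, and
\[
E(F_T)=\frac{c_0}{T^2}\int_0^{c_0T^2}E\big(\{g:\|h^{-1}gh\|^2\le X\}\big)\nd X\gg T^{2s}.
\]

\subsection{The Case \texorpdfstring{$\vartheta>1/3$}{theta > 1/3} in Theorem \ref{thm: Fuchsian}}

Take $B=G_Y\smallsetminus\Gamma$, so that $|E(B)|=|G_Y|\asymp Y$. The set $\partial_\delta B$ is covered by $\partial_\delta G_Y$ and the cells $U_\delta\gamma U_\delta$ with $\gamma\in\Gamma\cap G_Y$. By \eqref{2eq: Lipschitz}, \eqref{2eq: Xi, volume}, and \eqref{2eq: cell}, we have $|\partial_\delta B|\ll\delta Y+\delta^3Y^2=o(Y)$.

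\subsection{Proof of Theorem \ref{thm: lower}}

Let $Y$ be large, $V=|G_Y|$, $\delta=Y^{-1/d}$, and $Y'=(1+\delta)Y$. By \eqref{2eq: Lipschitz} and \eqref{2eq: Xi, volume}, the sets $G_Y$ and $G_{Y'}$ are $(1,c)$-well-rounded for a fixed $c$, and the shell $\varSigma=G_{Y'}\smallsetminus G_Y$ satisfies
\[
|\varSigma|\asymp\delta V\gg V^{1-1/d}.
\]
If $\#(\Gamma\cap\varSigma)\le|\varSigma|/2$, then $E(G_Y)-E(G_{Y'})\ge|\varSigma|/2$, so one of $G_Y$ and $G_{Y'}$ has the required property.

Otherwise, let $\mathcal{S}$ consist of $\lfloor|\varSigma|/2\rfloor$ points of $\Gamma\cap\varSigma$, and put $B=G_Y\cup\mathcal{S}$. For $r\le\delta$, it follows from \eqref{2eq: cell} that
\[
|\partial_rB|\ll rV+\delta V\cdot r^dY=rV\big(1+(r/\delta)^{d-1}\big)\ll rV .
\]
For $\delta<r\le r_0$, every $g\in\partial_rB$ has $\log(\varDelta(g)/Y)\ll r$, so again $|\partial_rB|\ll rV$. Thus $B$ is $(1,c)$-well-rounded after enlarging $c$, and it has volume $V$. Since $E(B)-E(G_Y)=\#\mathcal{S}\gg V^{1-1/d}$, one of $B$ and $G_Y$ has the required property.

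\end{document}
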